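\documentclass[11pt,leqno]{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{fact}[prop]{Fact}
\newtheorem{cor}[prop]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem*{thmE}{Theorem E}
\newtheorem*{ques}{Question}
\theoremstyle{remark}
\newtheorem{example}[prop]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\caO}{\mathcal{O}}
\newcommand{\caW}{\mathcal{W}}
\newcommand{\euf}{\mathfrak{f}}
\newcommand{\tchi}{\tilde{\chi}}
\newcommand{\tzeta}{\tilde{\zeta}}
\newcommand{\hgt}{\mathrm{ht}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\RE}{\mathrm{Re}}

\title[The $p$-adic index and the Euler--Poincar\'e identity]{The $p$-adic index and the Euler--Poincar\'e identity for arbitrary compact open subgroups}
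\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Castellano, Chinello and Weigel found that, for certain groups $G$ acting on buildings and certain compact open subgroups $\caO$, the double coset zeta function satisfies $\tchi_G=\tzeta_{G,\caO}(-1)^{-1}\cdot\mu_\caO$. We prove a $p$-adic form of this identity which involves no building and holds for every $\caO$. It implies that the complex identity follows from meromorphic continuation alone, both for locally pro-$p$ groups with a cocompact classifying space for proper actions and for Weyl-transitive groups of uniform thickness.

We establish the continuation and the identity for every compact open subgroup of a Weyl-transitive group of affine type, and of a Mathieu--Rousseau Kac--Moody group over a finite field. The identity can fail on a non-affine building with two different thicknesses. Finally, we answer in the negative the question whether the zeta functions of $p$-adic analytic groups are always meromorphic.
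\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a totally disconnected locally compact (= t.d.l.c.) group, let $\caO$ be a compact open subgroup, and let $\mu_\caO$ be the left Haar measure giving mass $1$ to $\caO$. The group $G$ has the \emph{double coset property} if each integer occurs as $\mu_\caO(\caO g\caO)$ for only finitely many double cosets. For such groups I.~Castellano, G.~Chinello and Th.~Weigel \cite{ccw} introduced the Dirichlet series
\begin{equation}\label{eq:zeta}
\zeta_{G,\caO}(s)=\sum_{\caO g\caO\in\caO\backslash G/\caO}\mu_\caO(\caO g\caO)^{-s}.
\end{equation}
They also defined the Euler--Poincar\'e characteristic $\tchi_G\in\Q\cdot\mu_\caO$ of a unimodular t.d.l.c.~group of type FP. As in \cite{mar}, the pair $(G,\caO)$ is said to satisfy the \emph{Euler--Poincar\'e identity} if \eqref{eq:zeta} converges in a half-plane, extends to a meromorphic function $\tzeta_{G,\caO}$ on $\C$, and
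\begin{equation}\label{eq:EP}
\tchi_G=\tzeta_{G,\caO}(-1)^{-1}\cdot\mu_\caO .
\end{equation}

The identity is known when $G$ acts Weyl-transitively on a building of uniform thickness and $\caO$ is a spherical parabolic subgroup \cite[Theorem~E]{ccw}. It is also known for the pro-$p$-radicals of the parahoric subgroups of a simply-connected Chevalley group \cite[Theorem~F]{ccw}. B.~Marchionna \cite[Corollary~F]{mar} obtained it for vertex and edge stabilisers in two classes of groups acting on trees. All these results rest on an explicit formula for $\zeta_{G,\caO}$. Question~G of \cite{ccw} asks for which pairs (a) the continuation exists and (b) the identity holds. Here we address both parts for \emph{arbitrary} $\caO$.

Formally, $\zeta_{G,\caO}(-1)$ is the index of $\caO$ in $G$. Let $p$ be a prime. We say that $G$ has the \emph{$p$-adic double coset property} if, for every $n$, all but finitely many double cosets have measure divisible by $p^n$. In this case the \emph{$p$-adic index}
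\[
[G:\caO]_p=\sum_{\caO g\caO\in\caO\backslash G/\caO}\mu_\caO(\caO g\caO)\in\Z_p
\]
is well defined. By a \emph{cocompact proper model} of $G$ we mean a $G$-CW-complex $X$ with finitely many orbits of cells and compact open cell stabilisers, such that $X^K$ is contractible for every compact open subgroup $K$. E.g., a group acting cocompactly with compact open stabilisers on a tree, a building or a CAT(0) cube complex has such a model.

\begin{thmA}
Let $G$ be a t.d.l.c.~group with the $p$-adic double coset property which admits a cocompact proper model. Then $G$ is unimodular and, for every compact open subgroup $\caO$, the $p$-adic index $[G:\caO]_p$ is a non-zero rational number satisfying
\[
\tchi_G=[G:\caO]_p^{-1}\cdot\mu_\caO .
\]
\end{thmA}

For an integer $q\geq2$ we call $G$ \emph{$q$-uniform} if the numbers $\mu_\caO(\caO g\caO)$ lie in finitely many cosets of $q^{\Z}$ in $\Q^\times$. This does not depend on $\caO$. Groups with an open pro-$p$ subgroup are $p$-uniform, and the groups of \cite[Theorem~E]{ccw} are $q$-uniform. In this setting part (b) of Question~G reduces to part (a).

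\begin{thmB}
Let $G$ be a $q$-uniform t.d.l.c.~group with the double coset property which admits a cocompact proper model, and let $\caO$ be any compact open subgroup. Suppose that $\zeta_{G,\caO}$ converges in some half-plane and extends meromorphically to $\RE(s)>-\varepsilon$ for some $\varepsilon>0$. Then $\zeta_{G,\caO}(s)$ is a finite sum of terms $m^{-s}Z_m(q^{-s})$ with $m\in\Q^+$ and $Z_m\in\Q(t)$, and $(G,\caO)$ satisfies the Euler--Poincar\'e identity.
\end{thmB}

For the following groups no analytic hypothesis is needed.

\begin{thmC}
The Euler--Poincar\'e identity holds for every compact open subgroup of $G$ in each of the following cases.
\begin{itemize}
\item[(a)] $G$ acts Weyl-transitively with compact open stabilisers on a thick locally finite affine building, of arbitrary thickness.
\item[(b)] $G$ is the Mathieu--Rousseau completion of a split Kac--Moody group over a finite field, or its quotient by a closed normal subgroup contained in the Borel subgroup.
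\end{itemize}
\end{thmC}

Part (a) covers all isotropic simply-connected semisimple groups over non-archimedean local fields, split or not, and so it contains \cite[Theorem~F]{ccw}. It also covers all closed type-preserving automorphism groups of thick locally finite trees which are $2$-transitive on the boundary. Part (b) covers the R\'emy--Ronan groups whenever the characteristic exceeds $|a_{ij}|$ for all off-diagonal entries $a_{ij}$ of the Cartan matrix (cf.~\cite[\S6]{rou}).

One might hope that Theorem~C holds for all Weyl-transitive groups. It does not, and the same example shows that uniformity cannot be dropped from Theorem~B.

\begin{thmD}
There is a right-angled building, with panels of size $3$ and $6$, having the following property. Let $G$ act on it Weyl-transitively with compact open stabilisers, and let $U$ be the pointwise stabiliser of a panel of a suitable type. Then $\zeta_{G,U}$ extends meromorphically to $\C$, but
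\[
\tchi_G=-\tfrac13\cdot\mu_U\qquad\text{and}\qquad\tzeta_{G,U}(-1)=-3-\frac{36\log2}{\log 50000}.
\]
\end{thmD}

Question~H of \cite{ccw} asks whether the continuation always exists for $p$-adic analytic groups. The answer is negative.

\begin{thmE}
For every odd prime $p$ there is a compactly generated unimodular $p$-adic analytic group $G$ such that, for every compact open subgroup $\caO$, the series $\zeta_{G,\caO}(s)$ converges for $\RE(s)>1$ and has no meromorphic continuation to a neighbourhood of $s=1$.
\end{thmE}

\begin{example}
The closing question of \cite{ccw} concerns the kernel $U$ of the action of a spherical parabolic subgroup on the corresponding link. It asks whether $\zeta_{G,U}$ is rational in $q^{-s}$, and whether \eqref{eq:EP} holds. By Theorem~B the first property implies the second, but the first may fail.

Let $G$ be the group of type-preserving automorphisms of the $(q+1)$-regular tree, and let $U$ be the pointwise stabiliser of the star of a vertex $v$. For $k\geq1$ the elements moving $v$ a distance $2k$ form $(q+1)^2$ double cosets, each of measure $q!\,q^{2k-1}$. Hence
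\[
\tzeta_{G,U}(s)=(q+1)!+(q+1)^2\,\frac{(q!)^{-s}q^{-s}}{1-q^{-2s}},
\]
which is not a function of $q^{-s}$ for $q\geq3$. Its value at $-1$ is $(q+1)!/(1-q)$, in accordance with Theorem~C.
\end{example}

One case is not settled here. For a Weyl-transitive group of uniform thickness outside the scope of Theorem~C, we prove the $p$-adic identity for every $\caO$, but we do not know whether $\zeta_{G,\caO}$ is always meromorphic. Proposition~\ref{prop:fact} gives a sufficient condition.

Several ideas come from elsewhere. The fixed point congruence behind Theorem~A is in the spirit of K.~S.~Brown \cite{brown}. Evaluating a zeta function at a negative integer by summing it $p$-adically is the method of J.~Gonz\'alez-S\'anchez, A.~Jaikin-Zapirain and B.~Klopsch \cite{gjk}, who used it for representation zeta functions. The decomposition \eqref{eq:tidy} is of the kind familiar from G.~Willis' tidy subgroups (cf.~\cite{bpr}). The factorisation property of Section~\ref{s:km} is modelled on a result of P.~Schneider and U.~Stuhler \cite[\S I.3]{ss}.

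\section{The $p$-adic index}\label{s:padic}

\subsection{Changing the compact open subgroups}
For compact open subgroups $\caO$ and $U$ of $G$, the $\caO$-orbit of $gU\in G/U$ has size $|\caO gU/U|=|\caO:\caO\cap gUg^{-1}|$.

\begin{fact}\label{fact:change}
Let $\caO'\leq\caO$ and $U'\leq U$ be open subgroups of index $m$ and $n$, respectively. Then $\caO gU$ is a union of at most $mn$ double cosets $\caO'g'U'$, and each of them satisfies
\[
|\caO'g'U'/U'|=\tfrac jm\,|\caO gU/U|\qquad\text{for some integer }1\leq j\leq mn.
\]
\end{fact}

Indeed, $j$ is the index of $\caO'\cap g'U'g'^{-1}$ in $\caO\cap g'Ug'^{-1}$. Any two compact open subgroups are commensurable. So the $p$-adic double coset property and $q$-uniformity do not depend on $\caO$. Moreover, for real $s$ in a bounded interval, the series $\zeta_{G,\caO}(s)$ and $\zeta_{G,\caO'}(s)$ bound each other up to constant factors.

Call a family of integers \emph{$p$-null} if, for every $n$, only finitely many of its members are not divisible by $p^n$. Such a family is summable in $\Z_p$, and its terms may be regrouped freely.

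\begin{prop}\label{prop:index}
Let $G$ have the $p$-adic double coset property, and let $\caO$ and $U$ be compact open subgroups. Then the sizes of the $\caO$-orbits on $G/U$ form a $p$-null family with sum $[G:U]_p$. Moreover,
\begin{equation}\label{eq:mult}
[G:\caO]_p=\mu_\caO(U)\cdot[G:U]_p .
\end{equation}
\end{prop}

\begin{proof}
By Fact~\ref{fact:change}, the family attached to $(\caO,U)$ is $p$-null if, and only if, the family attached to $(\caO',U')$ is. The numbers $|\caO'g'U'/U'|$ with $\caO'g'U'\subseteq\caO gU$ add up to $n\,|\caO gU/U|$. So passing to $(\caO',U')$ multiplies the sum by $n=|U:U'|$. The claims follow by comparing $(\caO,U)$, $(U,U)$ and $(\caO,\caO)$ with $(\caO\cap U,\caO\cap U)$.
\end{proof}

\subsection{The $p$-adic identity}
\begin{proof}[Proof of Theorem~A]
Let $X$ be a cocompact proper model, and let $\Omega$ be a set of representatives of the $G$-orbits of cells. By Proposition~\ref{prop:index}, the sizes of the $\caO$-orbits of cells form a $p$-null family.

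Fix $n$. Choose an open normal subgroup $N$ of $\caO$ fixing the finitely many cells whose $\caO$-orbit has size not divisible by $p^n$. The subcomplex $X^N$ is $\caO$-invariant and contractible. It is also finite, because its cells are the $N$-orbits of size $1$, and the sizes of the $N$-orbits are $p$-null as well. Every $\caO$-orbit of cells outside $X^N$ has size divisible by $p^n$. Therefore
\[
\sum_{\sigma\in\Omega}(-1)^{\dim\sigma}[G:G_\sigma]_p\equiv\chi(X^N)=1\pmod{p^n}.
\]
As $n$ is arbitrary, \eqref{eq:mult} yields
\begin{equation}\label{eq:one}
[G:\caO]_p\cdot\sum_{\sigma\in\Omega}\frac{(-1)^{\dim\sigma}}{\mu_\caO(G_\sigma)}=1 .
\end{equation}
So $[G:\caO]_p$ is a non-zero rational number.

For $g\in G$ the $G$-sets $G/\caO$ and $G/g\caO g^{-1}$ are isomorphic. Hence \eqref{eq:mult} gives $\mu_\caO(g\caO g^{-1})=1$, i.e., $G$ is unimodular. Finally, $X$ is the directed union of the subcomplexes $X^N$, and so it is contractible. By \cite[\S5.5]{ccw}, the sum in \eqref{eq:one} is then the coefficient of $\tchi_G$ with respect to $\mu_\caO$.
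\end{proof}

\subsection{From the $p$-adic to the complex value}
We use two classical results on a series $Z\in\Z[[t]]$. By E.~Borel's theorem \cite{borel}, if $Z$ converges near $0$ and extends meromorphically to a disc of radius greater than $1$, then $Z$ is rational. By P.~Fatou's lemma \cite{fatou}, if $Z$ is rational, then $Z=A/D$ with $A,D\in\Z[t]$ and $D(0)=1$.

\begin{proof}[Proof of Theorem~B]
There is a finite set $M\subset\Q\cap(q^{-1},1]$ such that every $\mu_\caO(\caO g\caO)$ has the form $mq^j$ with $m\in M$ and $j\geq0$. Hence
\[
\zeta_{G,\caO}(s)=\sum_{m\in M}m^{-s}Z_m(q^{-s})
\]
for series $Z_m\in\Z[[t]]$ which converge near $0$. Fix a prime $p$ dividing $q$. Then $G$ has the $p$-adic double coset property, and $[G:\caO]_p=\sum_m mZ_m(q)$, where $Z_m(q)$ is summed in $\Z_p$.

Put $\tau=2\pi i/\log q$. The numbers $\omega_m=m^{-\tau}$ are pairwise distinct, and
\[
\zeta_{G,\caO}(s+k\tau)=\sum_{m\in M}\omega_m^k\,m^{-s}Z_m(q^{-s}),\qquad 0\leq k<|M|.
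\]
Inverting this Vandermonde system shows that each $Z_m(q^{-s})$ extends meromorphically to $\RE(s)>-\varepsilon$. The extension is $\tau$-periodic, so $Z_m$ is meromorphic in the disc $|t|<q^\varepsilon$. Thus $Z_m=A_m/D_m$ with $A_m,D_m\in\Z[t]$ and $D_m(0)=1$.

Since $D_m(q)\equiv1\pmod p$, one has $D_m(q)\neq0$. Evaluating the identity $D_mZ_m=A_m$ at $t=q$ in $\Z_p$ shows that the $p$-adic sum $Z_m(q)$ equals the rational number $A_m(q)/D_m(q)$. Hence $\tzeta_{G,\caO}(-1)=[G:\caO]_p$, and Theorem~A applies.
\end{proof}

\section{Weyl-transitive actions on buildings}\label{s:build}

\subsection{Notation}
Until the end of \S\ref{ss:nonuniform}, $\Delta$ is a thick locally finite building of type $(W,S)$ with $S$ finite. The t.d.l.c.~group $G$ acts on $\Delta$ Weyl-transitively, by type-preserving automorphisms, and with compact open stabilisers. We refer to \cite[Chapters~5 and 6]{ab} for projections, the Bruhat decomposition and the standard parabolic subgroups $P_J$.

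Let $B=P_\emptyset$ be a chamber stabiliser. Panels of type $r\in S$ have $q_r+1$ chambers. One has $\mu_B(BwB)=q_w$, where $q_w$ is the product of the $q_r$ along a reduced expression of $w$. Thus $\zeta_{G,B}(s)=\gamma_W(s)$, where
\[
\gamma_W(s)=\sum_{w\in W}q_w^{-s}
\]
is a rational function in the $q_r^{-s}$.

The Davis realisation of $\Delta$ is CAT(0) \cite[\S18.3]{davis}. So it is a cocompact proper model, and every compact subgroup is conjugate into some $P_J$ with $J$ spherical. The group $G$ is generated by compact subgroups, and hence is unimodular. The function $1/\gamma_W$ is holomorphic at $-1$, and
\begin{equation}\label{eq:chiB}
\tchi_G=(1/\gamma_W)(-1)\cdot\mu_B
\end{equation}
(cf.~\cite[\S5.6]{ccw}, \cite[\S\S17.1, 18.4]{davis}). Theorems~A and B have the following consequence.

\begin{cor}\label{cor:uniform}
Suppose that $q_r=q$ for all $r\in S$, and let $\caO$ be any compact open subgroup of $G$. Then $\tchi_G=[G:\caO]_p^{-1}\cdot\mu_\caO$ for every prime $p$ dividing $q$. If $\zeta_{G,\caO}$ extends meromorphically to $\C$, then \eqref{eq:EP} holds.
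\end{cor}

\subsection{Reduction to parabolic double cosets}
Let $\caO\leq P$ be compact open subgroups. Let $N\leq\caO$ be an open normal subgroup of $P$, and put $F=P/N$. For $g\in G$ define
\[
R(g)=\{\,(zN,\,g^{-1}zgN)\mid z\in P\cap gPg^{-1}\,\}\leq F\times F .
\]
This is the stabiliser of the point $NgN$ of the transitive $(F,F)$-biset $N\backslash PgP/N$. So its conjugacy class depends only on $PgP$. For a conjugacy class $[R]$ of subgroups of $F\times F$ put
\[
\zeta_{[R]}(s)=\sum_{PgP\,:\,R(g)\in[R]}\mu_P(PgP)^{-s}.
\]
These finitely many series add up to $\zeta_{G,P}(s)$.

\begin{lem}\label{lem:reduce}
One has $\zeta_{G,\caO}(s)=\sum_{[R]}f_R(s)\,\zeta_{[R]}(s)$, where each $f_R$ is a finite linear combination of functions $m^{-s}$, $m\in\Q^+$, and $f_R(-1)=|P:\caO|$.
\end{lem}

\begin{proof}
Put $Z=P\cap gPg^{-1}$ and $R=R(g)$, and let $\bar\caO=\caO/N$. For $a,b\in P$ the group $\caO\cap(agb)\caO(agb)^{-1}$ is conjugate to a subgroup of $Z$ of index
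\[
c_R(a,b)=|R:R\cap(a^{-1}\bar\caO a\times b\bar\caO b^{-1})| .
\]
Since $|P:Z|=\mu_P(PgP)$, one obtains
\[
\mu_\caO(\caO agb\caO)=|P:\caO|^{-1}\,c_R(a,b)\,\mu_P(PgP).
\]
The contribution of $PgP$ to $\zeta_{G,\caO}(s)$ is $\int_{PgP}\mu_\caO(\caO x\caO)^{-s-1}\,\mathrm d\mu_\caO(x)$, and $\mu_\caO(PgP)=|P:\caO|\,\mu_P(PgP)$. Hence this contribution equals $f_R(s)\,\mu_P(PgP)^{-s}$ with
\[
f_R(s)=|P:\caO|^{s+2}\,|F|^{-2}\sum_{a,b\in F}c_R(a,b)^{-s-1}.\qedhere
\]
\end{proof}

\section{Affine buildings}\label{s:affine}
In this section every irreducible component of $(W,S)$ is affine. Fix an apartment $A$, viewed as a Euclidean space, which contains the chamber stabilised by $B$. Let $\Lambda\leq W$ be the lattice of translations. A \emph{root} is a non-zero linear form which is constant on some wall, and a \emph{facet} is a relatively open cone of the arrangement formed by the kernels of the roots. Each wall $H$ has a thickness parameter $q_H\geq2$, and $H\mapsto q_H$ is $W$-invariant. For $y,y'\in A$ write $G_{y,y'}=G_y\cap G_{y'}$.

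\subsection{Stabilisers of pairs of points}
\begin{lem}\label{lem:affine}
\begin{itemize}
\item[(a)] Every $w\in W$ is induced on $A$ by an element of $G$.
\item[(b)] If $\alpha(z)$ lies between $\alpha(y)$ and $\alpha(y')$ for every root $\alpha$, then $G_{y,y'}$ fixes $z$.
\item[(c)] One has $\mu_B(G_{y,y'})=m(y,y')\prod_Hq_H^{-1}$. Here $H$ runs over the walls strictly separating $y$ from $y'$, and $m(y,y')$ depends only on the set of walls containing both points.
\item[(d)] Let $z_0,\dots,z_3\in A$. Suppose that every root $\alpha$ either is constant on these points or satisfies, after a change of sign,
\[
\alpha(z_0)\leq\alpha(z_1)<\alpha(z_2)\leq\alpha(z_3).
\]
Then $G_{z_1,z_2}=G_{z_1,z_3}\,G_{z_0,z_2}$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $c$ be a chamber of $A$, and let $\nu\in\Lambda$ be regular. By Weyl-transitivity, some $g_n\in G$ agrees with $w$ on the two chambers $c\pm n\nu$, and hence on their convex hull. These hulls exhaust $A$. The $g_n$ lie in a compact set, and any accumulation point induces $w$.

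(b) Let $g\in G_{y,y'}$. The set $A\cap g^{-1}A$ is an intersection of half-apartments, so it contains $z$. On this set $g$ agrees with an element of $W$ fixing $y$ and $y'$. That element is a product of reflections in walls through $y$ and $y'$, and all such walls contain $z$.

(c) Let $\mathcal R$ be the projection of the residue of $y'$ to the residue of $y$. The walls of $A$ crossing $\mathcal R$ are those containing $y$ and $y'$, and they determine $m(y,y'):=|\mathcal R|$. For $e\in\mathcal R$ let $e'$ be its projection to the residue of $y'$. The Weyl distance $x$ from $e$ to $e'$ does not depend on $e$, and $q_x=\prod_Hq_H$. By Weyl-transitivity, $G_{y,y'}$ is transitive on $\mathcal R$. The stabiliser of $e$ in $G_{y,y'}$ is $G_e\cap G_{e'}$, which has measure $q_x^{-1}$.

(d) By (b), both factors lie in $G_{z_1,z_2}$, and their intersection is $G_{z_0,z_3}$. By (c),
\[
\mu_B(G_{z_1,z_3})\,\mu_B(G_{z_0,z_2})=\mu_B(G_{z_1,z_2})\,\mu_B(G_{z_0,z_3}).
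\]
So the product is a compact subset of full measure in $G_{z_1,z_2}$, and its complement is empty.
\end{proof}

\subsection{Semilinearity}
A subset of $\Z^k$ is \emph{semilinear} if it is a finite union of sets $\lambda+\N\eta_1+\dots+\N\eta_l$, where $\N$ includes $0$. Semilinear sets are closed under Boolean operations, and they include the solution sets of integral linear inequalities. Each of them is a finite \emph{disjoint} union of such sets with linearly independent $\eta_i$ (cf.~\cite{es}).

Let $y_1,y_2\in A$, and let $\euf$ be the facet containing $y_2-y_1$. Let $\nu_1,\dots,\nu_k\in\Lambda$ be linearly independent vectors in the closure of $\euf$, and put $\Lambda^+=\sum_i\N\nu_i$. Let $N_i$ be an open normal subgroup of $G_{y_i}$, and put $F_i=G_{y_i}/N_i$.

A \emph{lift} of $\lambda\in\Lambda$ is an element of $G$ inducing $\lambda$ on $A$. For a lift $t$ of $\lambda\in\Lambda^+$ put
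\[
Z_\lambda=G_{y_1,y_2+\lambda},\qquad R_t=\{\,(zN_1,\,t^{-1}ztN_2)\mid z\in Z_\lambda\,\}\leq F_1\times F_2 .
\]
Different lifts of $\lambda$ give conjugate subgroups.

\begin{prop}\label{prop:semilinear}
For every subgroup $R\leq F_1\times F_2$ the set
\[
E_R=\{\,\lambda\in\Lambda^+\mid R_t\leq R\text{ for some lift $t$ of }\lambda\,\}
\]
is semilinear. Consequently, so is the set of those $\lambda$ for which $R_t$ lies in a given conjugacy class.
\end{prop}

\begin{proof}
The minimal subgroups $R$ with $\lambda\in E_R$ are precisely the groups $R_t$, where $t$ lifts $\lambda$. So the second claim follows from the first.

We argue by induction on $k$, the case $k=0$ being trivial. For $\lambda_0\in\Lambda^+$, the complement of $\lambda_0+\Lambda^+$ in $\Lambda^+$ is a finite union of sets $j\nu_i+\sum_{l\neq i}\N\nu_l$. The inductive hypothesis applies to each of them, after replacing $y_2$ by $y_2+j\nu_i$ and conjugating $N_2$ accordingly. So it suffices to treat $E=E_R\cap(\lambda_0+\Lambda^+)$ for one $\lambda_0$. We call the elements of $\lambda_0+\Lambda^+$ \emph{large}, and we shall enlarge $\lambda_0$ finitely many times.

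\smallskip\noindent
\emph{Step 1: a decomposition of $Z_\lambda$.} With $\kappa$ running over $\Lambda^+$, put
\[
V^+=\bigcap_\kappa G_{y_1,y_2+\kappa},\qquad V^-=\bigcap_\kappa G_{y_1-\kappa,y_2},\qquad M=\bigcap_\kappa G_{y_1-\kappa,y_2+\kappa}.
\]
By Lemma~\ref{lem:affine}(b) these intersections are decreasing, and $M$ is normalised by every lift of an element of $\sum_i\Z\nu_i$. Apply Lemma~\ref{lem:affine}(d) to the points $y_1-\kappa$, $y_1$, $y_2+\lambda$, $y_2+\lambda+\kappa$. By compactness one obtains
\begin{equation}\label{eq:tidy}
Z_\lambda=V^+\cdot tV^-t^{-1}
\end{equation}
for every lift $t$ of $\lambda$. As $\lambda$ grows, $Z_\lambda$ decreases to $V^+$ and $t^{-1}Z_\lambda t$ decreases to $V^-$. Both $tV^-t^{-1}$ and $t^{-1}V^+t$ decrease to $M$.

\smallskip\noindent
\emph{Step 2: $E$ lies in a coset.} For large $\lambda$ the two projections of $R_t$ are $Y_1=V^+N_1/N_1$ and $Y_2=V^-N_2/N_2$. We may assume that $E\neq\emptyset$ and that $R\leq Y_1\times Y_2$. Then $R$ projects onto both factors. By Goursat's lemma, there are homomorphisms $\varphi_1$ on $V^+N_1$ and $\varphi_2$ on $V^-N_2$, with values in one finite group and with $\varphi_i(N_i)=1$, such that for large $\lambda$ one has $R_t\leq R$ if, and only if,
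\[
\varphi_1(z)=\varphi_2(t^{-1}zt)\qquad\text{for all }z\in Z_\lambda .
\]
We call such a lift $t$ \emph{good}.

Let $\tilde L$ be the group of all lifts $h$ of elements of $\sum_i\Z\nu_i$ which satisfy $\varphi_1(h^{-1}mh)=\varphi_1(m)$ for every $m\in M$. Let $L$ be its image in $\Lambda$. If $t$ and $t'$ are good, then $t't^{-1}\in\tilde L$. So $E$ is contained in a single coset of $L$.

\smallskip\noindent
\emph{Step 3: $E$ is stable under adding $L\cap\Lambda^+$.} This monoid is finitely generated. Let $\eta$ be one of its generators, and fix a lift $h\in\tilde L$ of $\eta$. We show that, if $\lambda$ is large and $t$ is a good lift of $\lambda$, then $ht$ is good.

The element $h'=t^{-1}ht$ is a lift of $\eta$. Since $t$ is good, it satisfies $\varphi_2(h'^{-1}mh')=\varphi_2(m)$ for $m\in M$. The open subgroups
\[
K_1=N_1\cap h^{-1}N_1h,\qquad K_2=N_2\cap h'N_2h'^{-1}
\]
are normalised by $M$ and depend only on $\eta$. One has
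\[
\varphi_1(hzh^{-1})=\varphi_1(z)\ \text{ on }MK_1,\qquad \varphi_2(h'^{-1}zh')=\varphi_2(z)\ \text{ on }MK_2 .
\]
For large $\lambda$, Step~1 gives $tV^-t^{-1}\subseteq MK_1$ and $t^{-1}V^+t\subseteq MK_2$. For $z\in V^+$ we get, as $ht=th'$,
\[
\varphi_2\big((ht)^{-1}z(ht)\big)=\varphi_2(t^{-1}zt)=\varphi_1(z).
\]
For $z=hz'h^{-1}$ with $z'\in tV^-t^{-1}$ we get
\[
\varphi_2\big((ht)^{-1}z(ht)\big)=\varphi_2(t^{-1}z't)=\varphi_1(z')=\varphi_1(z).
\]
By \eqref{eq:tidy} these elements generate $Z_{\lambda+\eta}$. So $ht$ is good.

\smallskip
By Dickson's lemma, the set $E_0$ of coordinatewise minimal elements of $E$ is finite. Steps~2 and 3 give $E=E_0+(L\cap\Lambda^+)$, which is semilinear.
\end{proof}

\subsection{The zeta function}
\begin{proof}[Proof of Theorem~C(a)]
After conjugating, we may assume that $\caO\leq P=G_y$, where $y\in A$ and $B\leq P$. The double cosets of $P$ correspond to the $W_y$-orbits on $W\cdot y$. These are represented by the points $y'\in W\cdot y$ for which $y'-y$ lies in a closed fundamental cone of $W_y$. This cone is a union of facets, and $W\cdot y$ is a finite union of $\Lambda$-orbits. Hence the set of representatives is a finite disjoint union of sets $y_2+\Lambda^+$ as in the previous subsection, with $y_1=y$.

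Consider one of these sets, and choose $g_0\in G$ with $g_0y=y_2$. Put $N_1=N$ and $N_2=g_0Ng_0^{-1}$, with $N$ as in Lemma~\ref{lem:reduce}. If $t$ lifts $\lambda\in\Lambda^+$, then $y_2+\lambda$ corresponds to $Ptg_0P$, and $R(tg_0)$ is identified with $R_t$. By Lemma~\ref{lem:affine}(c),
\[
\mu_P(Ptg_0P)=|P:Z_0|\cdot q_\lambda .
\]
Here $q_\lambda$ is the product of the $q_H$ over all walls $H=\{\alpha=a\}$ with $\alpha>0$ on $\euf$ and $\alpha(y_2)\leq a<\alpha(y_2+\lambda)$. One has $q_{\lambda+\lambda'}=q_\lambda q_{\lambda'}$, and $q_\lambda\geq2$ for $\lambda\neq0$.

By Proposition~\ref{prop:semilinear}, each $\zeta_{[R]}(s)$ is therefore a finite sum of terms
\[
n_0^{-s}\prod_{i=1}^l(1-n_i^{-s})^{-1}\qquad\text{with integers }n_0\geq1\text{ and }n_1,\dots,n_l\geq2 .
\]
These functions are meromorphic on $\C$ and holomorphic at $-1$. By Lemma~\ref{lem:reduce} the same is true of $\zeta_{G,\caO}$, and
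\[
\tzeta_{G,\caO}(-1)=|P:\caO|\cdot\tzeta_{G,P}(-1).
\]
This also holds with $B$ in place of $\caO$. Hence $\tzeta_{G,\caO}(-1)=\gamma_W(-1)/\mu_B(\caO)$, and \eqref{eq:chiB} yields \eqref{eq:EP}.
\end{proof}

\section{Kac--Moody groups}\label{s:km}

\subsection{The factorisation property}
Let $(W,S)$ be arbitrary again. We say that $G$ has the \emph{factorisation property} if for every open subgroup $N$ there is an open subgroup $N'$ such that
\begin{equation}\label{eq:F}
uN'v\subseteq NuvN
\end{equation}
whenever $u\in BwB$, $v\in Bw'B$ and $\ell(ww')=\ell(w)+\ell(w')$.

\begin{prop}\label{prop:fact}
Suppose that $G$ has the factorisation property. Then, for every compact open subgroup $\caO$, the series $\zeta_{G,\caO}(s)$ is a rational function in finitely many exponentials $n^{-s}$. In particular, it extends meromorphically to $\C$.
\end{prop}

\begin{proof}
We may assume that $\caO\leq P=P_J$ with $J$ spherical. Choose an open normal subgroup $N$ of $P$ inside $\caO\cap B$, and choose $N'\leq N$ satisfying \eqref{eq:F}. For each spherical $Q\subseteq S$ fix an open normal subgroup $N_Q$ of $P_Q$ inside $N'$, and put $F_Q=P_Q/N_Q$. By Lemma~\ref{lem:reduce}, it suffices to prove that each $\zeta_{[R]}$ is rational.

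\smallskip\noindent
\emph{Step 1: normal forms.} For spherical $Q,Q'$ let $\caW(Q,Q')$ be the set of those $x\in W$ which map the simple roots of $Q'$ onto those of $Q$. We use a lemma of V.~Deodhar (\cite[\S5]{deo}, cf.~\cite{bh2}). If $r$ is a right descent of $x\in\caW(Q,Q')$, then $r\notin Q'$, the set $Q'\cup\{r\}$ is spherical, and
\[
x=x'\nu,\qquad \nu=w_0(Q'\cup\{r\})\,w_0(Q'),\qquad\ell(x)=\ell(x')+\ell(\nu).
\]
Here $w_0$ denotes the longest element, and $\nu\in\caW(Q'',Q')$, $x'\in\caW(Q,Q'')$ for some spherical $Q''$.

Order $S$, and always split off the factor belonging to the least right descent. This gives a normal form $x=\nu_1\cdots\nu_k$, with $\nu_i\in\caW(Q_{i-1},Q_i)$, $Q_0=Q$ and $Q_k=Q'$. Its letters are indexed by the finitely many pairs $(Q',r)$, and their lengths add up to $\ell(x)$.

The reduced words of $(W,S)$ form a regular language \cite{bh1}. The state which an automaton for this language reaches after reading a word determines the right descents of that word. Hence the normal forms constitute a regular language too.

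\smallskip\noindent
\emph{Step 2: bisets.} For $x\in\caW(Q,Q')$ put
\[
Y_x=P_QxP_{Q'}=P_Q\cdot BxB=BxB\cdot P_{Q'} .
\]
Then $|Y_x/P_{Q'}|=q_x$. If $x=\nu_1\cdots\nu_k$ is in normal form, multiplication induces a surjection
\[
Y_{\nu_1}\times_{P_{Q_1}}\cdots\times_{P_{Q_{k-1}}}Y_{\nu_k}\longrightarrow Y_x .
\]
It is bijective, because the right action of $P_{Q'}$ is free with $q_x$ orbits on both sides. Put $\bar Y_i=N_{Q_{i-1}}\backslash Y_{\nu_i}/N_{Q_i}$ and
\[
\bar Y_x=\bar Y_1\times_{F_{Q_1}}\cdots\times_{F_{Q_{k-1}}}\bar Y_k .
\]
This is a transitive $(F_Q,F_{Q'})$-biset, and there are only finitely many of these up to isomorphism. The isomorphism class for $\nu_1\cdots\nu_k$ is determined by $\nu_k$ and the class for $\nu_1\cdots\nu_{k-1}$. So it is computed by a finite automaton reading the normal form.

Now let $Q,Q'\subseteq J$, so that $P_Q$ and $P_{Q'}$ normalise $N$. For all $y_j\in Y_{\nu_j}$ and $0\leq i\leq k$, the inclusion \eqref{eq:F} gives
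\[
y_1\cdots y_i\,N_{Q_i}\,y_{i+1}\cdots y_k\subseteq N\,y_1\cdots y_k\,N .
\]
Thus the identifications made in passing from $Y_x$ to $\bar Y_x$ already hold in $N\backslash Y_x/N$. That is,
\begin{equation}\label{eq:biset}
N\backslash Y_x/N\cong N\backslash\bar Y_x/N .
\end{equation}

\smallskip\noindent
\emph{Step 3: counting.} The double cosets of $P$ are represented by the elements $x$ of minimal length in $W_JxW_J$. Put $Q=J\cap xJx^{-1}$ and $Q'=x^{-1}Qx$. Then $x\in\caW(Q,Q')$, and for $g\in BxB$ one has $P\cap gPg^{-1}=P_Q\cap gP_{Q'}g^{-1}$. Hence $\mu_P(PgP)=|P:P_Q|\,q_x$, and $R(g)$ is a point stabiliser of $N\backslash Y_x/N$. By \eqref{eq:biset}, the conjugacy class of $R(g)$ is determined by $Q$, $Q'$ and the class of $\bar Y_x$.

For given $Q,Q'\subseteq J$, an element $x\in\caW(Q,Q')$ arises in this way if, and only if,
\[
\ell(rx)=\ell(xr)=\ell(x)+1\quad\text{and}\quad\ell(rxr')=\ell(x)+2
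\]
for all $r\in J$ and $r'\in J\setminus Q'$. These conditions say that certain words are reduced, so they are regular. Consequently $\zeta_{[R]}(s)$ is a sum over $Q$ and $Q'$ of $|P:P_Q|^{-s}$ times the generating function of a regular language, in which the letter $\nu$ has weight $q_\nu^{-s}$. Such a function is rational in the weights.
\end{proof}

\subsection{Heights of roots}
Let $\Phi$ be the root system of a Kac--Moody algebra, imaginary roots included. Let $W$ be its Weyl group and $\hgt$ the height function.

\begin{lem}\label{lem:height}
For every $n\geq1$ there exists $n'$ with the following property. If $\ell(ww')=\ell(w)+\ell(w')$ and $\alpha\in\Phi$ satisfies $\hgt(\alpha)\geq n'$, then $\hgt(w\alpha)\geq n$ or $\hgt(w'^{-1}\alpha)\geq n$.
\end{lem}

\begin{proof}
For $x\in W$ let $\Inv(x)$ be the set of positive real roots $\beta$ with $x^{-1}\beta<0$. The hypothesis on the lengths means that $\Inv(w^{-1})$ and $\Inv(w')$ are disjoint. By induction on $\ell(x)$,
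\begin{equation}\label{eq:ht}
\hgt(\alpha)-\hgt(x^{-1}\alpha)=\sum_{\beta\in\Inv(x)}\langle\alpha,\beta^\vee\rangle .
\end{equation}

Suppose first that $\alpha$ is imaginary. Then $\alpha=x\alpha_0$ for a positive root $\alpha_0$ which is non-positive on all simple coroots \cite[Proposition~5.2]{kac}. For a positive real root $\beta$, the number $\langle\alpha,\beta^\vee\rangle$ is non-negative if $\beta\in\Inv(x)$ and non-positive otherwise. By \eqref{eq:ht}, its sum over any finite set of positive real roots is at most $\hgt(\alpha)-\hgt(\alpha_0)$. Applying this to $\Inv(w^{-1})\sqcup\Inv(w')$ gives
\[
\hgt(w\alpha)+\hgt(w'^{-1}\alpha)\geq\hgt(\alpha).
\]
So any $n'\geq2n$ will do.

Now let $\alpha$ be real. One says that $\alpha$ \emph{dominates} the real root $\beta$ if $x\alpha<0$ implies $x\beta<0$ for all $x\in W$. By a theorem of X.~Fu \cite{fu}, which extends \cite{bh1}, only finitely many positive real roots dominate fewer than $2n$ positive roots. Choose $n'$ larger than their heights.

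Each positive root $\beta$ dominated by $\alpha$ satisfies $w\beta>0$ or $w'^{-1}\beta>0$. By symmetry we may assume that $w\beta>0$ for $n$ of them. Then $w\alpha$ is positive and dominates $n$ positive roots. Some $x$ with $\ell(x)\leq\hgt(w\alpha)$ makes $w\alpha$ negative, and hence makes these $n$ roots negative. Thus $n\leq\ell(x)\leq\hgt(w\alpha)$.
\end{proof}

\subsection{Mathieu--Rousseau completions}
Let $G$ be the Mathieu--Rousseau completion of a split Kac--Moody group over $\F_q$. It has a BN-pair whose building has uniform thickness $q+1$, and its Borel subgroup $B$ is compact and open. To every closed set $\Psi\subseteq\Phi^+$ one associates a closed subgroup $U_\Psi\leq B$, and this assignment preserves inclusions. Write $U_n$ for the group attached to $\{\alpha\mid\hgt(\alpha)\geq n\}$. We use the following properties (cf.~\cite[\S3]{rou}, \cite[Chapter~8]{marquis}).
\begin{itemize}
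\item[(K1)] The groups $U_n$, $n\geq1$, are normal in $B$ and form a basis of neighbourhoods of $1$.
\item[(K2)] The quotient $U_n/U_{n+1}$ is the direct sum of the root spaces of height $n$ over $\F_q$. The image of $U_\Psi\cap U_n$ is the sum of those whose root lies in $\Psi$.
\item[(K3)] If $w\Psi\subseteq\Phi^+$, then $\dot wU_\Psi\dot w^{-1}=U_{w\Psi}$, where $\dot w$ is a standard representative of $w\in W$.
\end{itemize}

\begin{proof}[Proof of Theorem~C(b)]
The factorisation property passes to quotients by closed normal subgroups contained in $B$. By Proposition~\ref{prop:fact} and Corollary~\ref{cor:uniform}, it therefore suffices to verify \eqref{eq:F} for $N=U_n$ and $N'=U_{n'}$, with $n'$ as in Lemma~\ref{lem:height}.

Let $\ell(ww')=\ell(w)+\ell(w')$. Among the roots of height at least $n'$, let $\Psi_1$ consist of those with $\hgt(w\alpha)\geq n$, and $\Psi_2$ of those with $\hgt(w'^{-1}\alpha)\geq n$. Both sets are closed, and by Lemma~\ref{lem:height} they cover all roots of height at least $n'$. By (K2),
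\[
U_j=(U_{\Psi_1}\cap U_j)\,U_{j+1}\,(U_{\Psi_2}\cap U_j)\qquad\text{for all }j\geq n'.
\]
Induction and compactness give $U_{n'}=U_{\Psi_1}U_{\Psi_2}$. By (K3),
\begin{equation}\label{eq:std}
\dot wU_{n'}\dot w'=U_{w\Psi_1}\,\dot w\dot w'\,U_{w'^{-1}\Psi_2}\subseteq U_n\,\dot w\dot w'\,U_n .
\end{equation}

Finally, let $u\in BwB$ and $v\in Bw'B$. Since the lengths add, Weyl-transitivity gives $B=(B\cap\dot w^{-1}B\dot w)(B\cap\dot w'B\dot w'^{-1})$. As $U_{n'}$ is normal in $B$, there are $b,b'\in B$ with $uv=b\dot w\dot w'b'$ and $uU_{n'}v=b\dot wU_{n'}\dot w'b'$. So \eqref{eq:F} follows from \eqref{eq:std} and (K1).
\end{proof}

\section{Counterexamples}\label{s:counter}

\subsection{A building of non-uniform thickness}\label{ss:nonuniform}
\begin{proof}[Proof of Theorem~D]
Let $C_2$ be the group of order $2$, and consider the right-angled Coxeter groups
\[
W_0=\big((C_2*C_2*C_2)\times(C_2*C_2)\big)*C_2,\qquad W=(W_0\times\langle d\rangle)*C_2 ,
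\]
where $\langle d\rangle\cong C_2$. Put $q_r=5$ for the two generators of the direct factor $C_2*C_2$, and $q_r=2$ for the other six generators. There is a right-angled building of type $W$ with these parameters, and its type-preserving automorphism group is Weyl-transitive (cf.~\cite{cap}).

Write $x=2^{-s}$ and $y=5^{-s}$. Growth series are multiplicative for direct products, and $1/\gamma-1$ is additive for free products. Hence
\[
f:=\frac1{\gamma_{W_0}}=\frac{(1-2x)(1-y)}{(1+x)(1+y)}-\frac x{1+x},\qquad\frac1{\gamma_W}=\frac{f-x}{1+x}.
\]
At $s=-1$ one has $(x,y)=(2,5)$, so $f=0$ and $\gamma_W=-3/2$.

Let $\pi$ be the $d$-panel of the chamber fixed by $B$. Let $P$ be its stabiliser and $U$ its pointwise stabiliser. Then $|B:U|=2$ and $|P:U|=6$, and \eqref{eq:chiB} gives $\tchi_G=-\frac13\mu_U$.

Let $w$ have minimal length in $\langle d\rangle w\langle d\rangle$, and let $g\in BwB$. Since $U$ is normal in $P$, all $U$-double cosets in $PgP$ have the same measure. An element fixing two chambers of $\pi$, or of $g\pi$, fixes the third as well. There are two cases.

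If $w$ commutes with $d$, i.e., $w\in W_0$, then $\pi$ and $g\pi$ are parallel. Choose $e\in\pi$ and $e'\in g\pi$ at Weyl distance $wd$. The group $G_e\cap G_{e'}$ also fixes the projections of $e$ and $e'$, so it equals $U\cap gUg^{-1}$. Thus $\mu_U(UgU)=q_w$. As $\mu_U(PgP)=6q_w$, there are $6$ double cosets.

Otherwise choose $e\in\pi$ and $e'\in g\pi$ at Weyl distance $dwd$. Again $G_e\cap G_{e'}=U\cap gUg^{-1}$, and now $\mu_U(UgU)=2q_w$. As $\mu_U(PgP)=18q_w$, there are $9$ double cosets.

Let $D(s)$ be the sum of the $q_w^{-s}$ over all $w$ of the second kind. Then $\gamma_W=(1+x)\gamma_{W_0}+(1+x)^2D$, and so
\[
\zeta_{G,U}(s)=6\gamma_{W_0}+9xD=\frac{9x}{(1+x)^2}\,\gamma_W+\frac3{1+x}\cdot\frac{2-x}f .
\]
This is meromorphic on $\C$, and the first summand equals $-3$ at $s=-1$. At $(x,y)=(2,5)$ one has $\partial f/\partial x=1/9$ and $\partial f/\partial y=1/18$. Therefore, at $s=-1$,
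\[
\frac{\mathrm d(2-x)}{\mathrm ds}=2\log2,\qquad\frac{\mathrm df}{\mathrm ds}=-\frac{4\log2+5\log5}{18}=-\frac{\log50000}{18}.
\]
So the second summand tends to $-36\log2/\log50000$.
\end{proof}

\subsection{A $p$-adic analytic group}
\begin{proof}[Proof of Theorem~E]
Put $k=(p+1)/2\geq2$ and $L=\Z_p^2$. Choose $b_1,\dots,b_k\in\mathrm{GL}_2(\Z_p)$ whose $2k$ columns reduce to the $p+1$ points of the projective line over $\F_p$. Put $a_i=b_i\,\mathrm{diag}(p,p^{-1})\,b_i^{-1}$.

In the Bruhat--Tits tree, the $2k$ elements $a_i^{\pm1}$ move the vertex $[L]$ a distance $2$, in pairwise distinct directions. Hence the $a_i$ freely generate a discrete subgroup $\Gamma$ of $\mathrm{SL}_2(\Q_p)$. An element $\gamma\in\Gamma$ of word length $|\gamma|$ moves $[L]$ a distance $2|\gamma|$, i.e., $|L:L\cap\gamma L|=p^{|\gamma|}$.

Let $G_1=\Q_p^2\rtimes(\Gamma\times\Z_p^\times)$, with $\Z_p^\times$ acting by scalars, and let $\caO_1=L\rtimes\Z_p^\times$. Let $h\colon G_1\to\Z$ be the homomorphism which factors through $\Gamma$ and sends every $a_i$ to $1$. Define
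\[
G=\{\,(g_1,g_2)\in G_1\times G_1\mid h(g_1)=h(g_2)\,\},\qquad\caO=\caO_1\times\caO_1 .
\]
The group $G$ is $p$-adic analytic and unimodular. It is generated by $\caO$ and the elements $(a_i,a_i)$ and $(a_ia_1^{-1},1)$, because $a_1^nL+a_1^{-n}L=p^{-n}L$ and $\ker(h|_\Gamma)$ is the normal closure of the $a_ia_1^{-1}$.

The $\caO_1$-double cosets of $G_1$ lying over $\gamma\in\Gamma$ correspond to the $\Z_p^\times$-orbits on $\Q_p^2/(L+\gamma L)\cong\Q_p^2/L$. The double coset belonging to an orbit of size $m$ has measure $m\,p^{|\gamma|}$. For $n\geq1$ the elements of order $p^n$ form $(p+1)p^{n-1}$ orbits of size $(p-1)p^{n-1}$. Consequently,
\[
\zeta_{G,\caO}(s)=\Big(1+\frac{(p+1)(p-1)^{-s}}{1-p^{1-s}}\Big)^2\cdot T(p^{-s}),
\]
where $T(t)=\sum t^{|\gamma_1|+|\gamma_2|}$ is summed over all pairs in $\Gamma\times\Gamma$ with $h(\gamma_1)=h(\gamma_2)$. The usual recursion for reduced words gives
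\[
\sum_{\gamma\in\Gamma}t^{|\gamma|}e^{i\theta h(\gamma)}=\frac{1-t^2}{1-(p+1)t\cos\theta+pt^2}.
\]
By Parseval's identity,
\[
T(t)=\frac1{2\pi}\int_0^{2\pi}\frac{(1-t^2)^2\,\mathrm d\theta}{(1-(p+1)t\cos\theta+pt^2)^2}=\frac{(1+pt^2)(1-t^2)^{1/2}}{(1-p^2t^2)^{3/2}} .
\]
So $\zeta_{G,\caO}(s)$ converges for $\RE(s)>1$, and $\zeta_{G,\caO}(s)\sim c\,(s-1)^{-7/2}$ as $s\downarrow1$, for some $c>0$.

Let $\caO'$ be any compact open subgroup of $G$. By Fact~\ref{fact:change}, $\zeta_{G,\caO'}$ also converges for $\RE(s)>1$, and $(s-1)^{7/2}\zeta_{G,\caO'}(s)$ stays between two positive constants on the interval $(1,2]$. No function which is meromorphic at $s=1$ behaves in this way.
\end{proof}

By Corollary~\ref{cor:uniform} and Proposition~\ref{prop:fact}, a positive answer to the following question would extend \cite[Theorem~E]{ccw} to all compact open subgroups.

\begin{ques}
Does every t.d.l.c.~group acting Weyl-transitively, with compact open stabilisers, on a thick locally finite building of uniform thickness have the factorisation property?
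\end{ques}

\end{document}
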